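\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ch}{ch}
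\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Quot}{Quot}

\title{Quantum multiplication on generalized Kummer varieties,
isogenies, and exact triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K \subset A^{[n]}$, $n \geq 3$, be the generalized Kummer variety of an
abelian surface. We determine its reduced genus $0$ two-point Gromov--Witten
operator in every primitive curve class. This includes the part of the
cohomology on which $A[n]$ acts by a non-trivial character, and which contains
no non-zero tautological class. We prove:\\
(i) Unless the character satisfies a congruence condition, the operator acts by
a scalar, given by an explicit quasi-Jacobi form.
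(ii) For the remaining characters, of order $d$, an isogeny formula reduces the
operator to the invariant cohomology for $n/d$ points, where it is given by
tautological integrals.
(iii) For $n$ prime, all eigenvalues on the non-invariant cohomology have a
closed form.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Two infinite series of compact hyperk\"ahler manifolds are known: the
deformations of Hilbert schemes of points of K3 surfaces, and those of
generalized Kummer varieties. The reduced Gromov--Witten theory of the first
series has been studied in depth \cite{O1,O2,Ne,O3}. The sheaf-theoretic approach
to it uses that the cohomology ring is generated by tautological classes.

This fails for the second series. A finite group of translations acts on the
cohomology of a generalized Kummer variety, and the tautological classes generate
only the invariant part. In dimension $4$ they miss $80$ classes of degree $4$
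\cite{HT}. In this paper we compute quantum multiplication by divisors on the
whole cohomology, in every dimension and for every primitive curve class.

\subsection{Definitions}
\subsubsection{The two-point operator}
Let $A$ be an abelian surface, let $n \geq 3$, and let $K=K_{n-1}(A)$ be the fiber
over $0$ of the summation map $A^{[n]} \to A$. Cohomology has complex
coefficients unless stated otherwise, and curve classes are taken modulo torsion.
We have $H_2(K,\BZ)=H^2(A,\BZ)\oplus \BZ$. The map $\p^1 \to K$ defined by a
subscheme $Z \subset A \times \p^1$ has class $(\beta,m)$, where $\beta$ is the
pushforward of $[Z]$ and $m=\chi(\CO_Z)-n$.

Let $\gamma=(\beta,m)$ be a primitive class such that $\beta$ is effective or
$\gamma=(0,1)$. Every primitive effective class is of this form. Write
$\beta^2=2h$. The contribution of $\gamma$ to reduced quantum multiplication by a
divisor $D$ is $(D\cdot\gamma)\,\sE_\gamma$, where
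\[
\sE_\gamma(a)=\ev_{2*}\big(\ev_1^*(a)\cap[\Mbar_{0,2}(K,\gamma)]^{\red}\big),
\qquad a \in H^*(K).
\]

\subsubsection{Characters}
Let $\chi$ be a character of $H_1(A,\BZ)=H^3(A,\BZ)$ whose order $d$ divides $n$.
It defines a local system $L_\chi$ on $A$, and by pullback on $A^{[n]}$. The
$A[n]$-cover $A\times K\to A^{[n]}$ gives
\[
H^*(A^{[n]},L_\chi)=H^*(A)\otimes H^*(K)_\chi,
\qquad H^*(K)=\bigoplus_{\chi^n=1}H^*(K)_\chi ,
\]
where the $H^*(K)_\chi$ are the eigenspaces of $A[n]$. Each of them is preserved
by $\sE_\gamma$. We call $\chi$ \emph{admissible for $\gamma$} if
\[
\chi^m=1 \quad\text{and}\quad \chi\big(\beta\cup H^1(A,\BZ)\big)=1 .
\]

Suppose $\chi$ is admissible. Then $d$ divides $n,h,m$, and there is an isogeny
$\pi:A\to A'$ of degree $d$ with $\beta=\pi^*\beta'$. (If $h>0$, divide by a
subgroup of order $d$ that is isotropic for the polarization $\beta$. If $h=0$
and $\beta \neq 0$, divide by a subgroup of the elliptic curve supporting
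$\beta$.) Fix any such $\pi$ and set $\gamma'=(\beta',m/d)$. By \cite{NW}, the
space $H^*(A^{[n]},L_\chi)$ is the weight $n$ part of the Fock space of the
Nakajima operators $\Fq_k$ with $d\,|\,k$. Define an isomorphism
\begin{equation}\label{Phi}
\Phi:H^*(A^{[n]},L_\chi)\to H^*(A'^{[n/d]}),\qquad
\prod_i\Fq_{dk_i}(\alpha_i)1\mapsto\prod_i\Fq_{k_i}(\pi_*\alpha_i)1 .
\end{equation}
It is compatible with the actions of $H^1(A^{[n]})$ and $H^1(A'^{[n/d]})$ by
Lemma~\ref{lemma:Fock}. Dividing by these actions gives
$\Phi:H^*(K)_\chi\to H^*(K_{n/d-1}(A'))_1$.

\subsubsection{The scalar term}
Consider the series
\[
\Theta=(p^{1/2}-p^{-1/2})\prod_{k\geq1}\frac{(1-pq^k)(1-p^{-1}q^k)}{(1-q^k)^2},
\qquad
\bG=-\Theta^2\Big(p\frac{d}{dp}\Big)^2\log\Theta ,
\]
and for $n \geq 1$ define numbers $\se(n,h,m)$ by
\[
\sum_{h,m}\se(n,h,m)\,p^mq^h=n\,\Theta^2\,\bG^{n-1}.
\]
Since $\Theta(pq)^2=q^{-1}p^{-2}\Theta(p)^2$ and $\bG/\Theta^2$ is elliptic, we have
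\begin{equation}\label{elliptic}
\se(n,h,m)=\se(n,\,h+m+n,\,m+2n).
\end{equation}
We normalize the two-point operator by
\[
\sD_\gamma=\se(n,h,m)\,\id-(-1)^m\,\sE_\gamma .
\]

\subsection{The isogeny formula}
For every $k\geq1$ and every primitive pair $\gamma$, equation \eqref{U} below
defines an operator $\sU_{k,\gamma}$ on the invariant cohomology
$H^*(K_{k-1}(A))_1$. Its matrix entries are explicit tautological integrals over
Hilbert schemes of points, which can be evaluated algorithmically by \eqref{LQW}.
For $k=1$ it is the number $\se(1,h,m)$.

\begin{thm}\label{thm:main}
Let $n\geq3$, let $\gamma=(\beta,m)$ be primitive, and let $\chi$ have order $d$
dividing $n$.
\begin{enumerate}
\item[(i)] If $\chi$ is not admissible for $\gamma$, then $\sE_\gamma$ acts on
$H^*(K)_\chi$ by the scalar $(-1)^m\se(n,h,m)$.
\item[(ii)] If $\chi$ is admissible for $\gamma$, then
\[ \sD_\gamma|_{H^*(K)_\chi}=d\cdot\Phi^{-1}\circ\sU_{n/d,\gamma'}\circ\Phi . \]
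\end{enumerate}
\end{thm}

By deformation invariance (Section~\ref{subsec:deformation}), this determines the
genus $0$ two-point invariants of all varieties of generalized Kummer type in all
primitive classes. Comparing with the trivial character gives an identity between
Gromov--Witten invariants in different dimensions.

\begin{cor}\label{cor:isogeny}
If $\chi$ is admissible and $n/d\geq3$, then on $H^*(K)_\chi$ we have
\[ \Phi\circ\sD_\gamma=d\cdot\sD_{\gamma'}\circ\Phi . \]
\end{cor}

If $n$ is prime, the spaces $H^*(K)_\chi$ with $\chi \neq 1$ are $n^4-1$ lines in
the middle degree.

\begin{cor}\label{cor:prime}
Let $n\geq3$ be prime. If $n\nmid\gcd(h,m)$, then $\sE_\gamma$ acts on all these
lines by $(-1)^m\se(n,h,m)$. If $n\mid\gcd(h,m)$, it acts by this number on
$n^4-n^2$ of them, and on the other $n^2-1$ by
\[ (-1)^m\big(\se(n,h,m)-n\,\se(1,h/n,m/n)\big). \]
\end{cor}

\begin{rmk}
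The fourfold $K_2(E_1\times E_2)$ contains nine disjoint Lagrangian planes of
self-intersection $3$, whose lines have class $\gamma=([E_1],-3)$. Here
$\se(3,0,-3)=0$ and $\se(1,0,-1)=1$. The corollary gives the eigenvalue $3$ with
multiplicity $8$ and the eigenvalue $0$ with multiplicity $72$. This agrees with
the action of $\sum_P[P\times P]$, where $P$ runs over the planes.
\end{rmk}

\subsection{Earlier work}
Rational curves on varieties of Kummer type were constructed in \cite{HT,MP}. The
stable pair theory of $A\times\p^1$, with relative insertions from the untwisted
cohomology of $A^{[n]}$, is studied in \cite{OP}. To our knowledge, no general
formula for Gromov--Witten invariants with non-invariant insertions was known. The
classical product on these classes is due to Nieper-Wi{\ss}kirchen \cite{NW}, and
we rely on it.

For Hilbert schemes of K3 surfaces, the Gromov--Witten and Donaldson--Thomas
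theories differ by a single wall-crossing term \cite{Ne}. Oberdieck \cite{O3}
expressed this term through virtual Euler numbers of Quot schemes and evaluated
them. Our scalar $\se(n,h,m)$ is the corresponding number for abelian surfaces,
and its computation uses his evaluation.

The shape of Proposition~\ref{prop:GW} below, a correspondence times its transpose
plus a scalar, is that of the Maulik--Okounkov formula for quiver varieties
\cite{MO}. Stable extensions in rank $2$ lattices are used in \cite{BM2,LLPZ}.
Blomme and Carocci refine relative Gromov--Witten invariants by torsion points of
the Albanese variety \cite{BC}, which parallels our use of twisted coefficients.
Corrections indexed by the common divisors of $n,h,m$ also occur in the multiple
cover formula for abelian threefolds proposed in \cite{BOPY}.

\subsection{Open questions}
Our proof uses a deformation on which the curves cannot break. It says nothing
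about imprimitive classes, for which a multiple cover formula is expected in
\cite{O2}.

\begin{problem}
Extend Theorem~\ref{thm:main} to imprimitive classes, and to three-point
invariants with three non-trivial characters.
\end{problem}

\subsection{Plan of the paper}
Section~\ref{sec:twisted} extends $\Phi$ to all smooth moduli spaces of stable
objects on $A$. In Section~\ref{sec:triangles} we write the two-point cycle in
terms of a space of exact triangles. Section~\ref{sec:comparison} contains the
main step: $\Phi$ preserves the class of this space up to a scalar. We prove this
first when the space is a projective bundle, and deduce the general case from the
octahedral axiom. Section~\ref{sec:Euler} computes the scalar term, and
Section~\ref{sec:proofs} proves the results stated above.

\section{Twisted cohomology of moduli spaces}\label{sec:twisted}

\subsection{The Mukai lattice}
We mark each abelian surface by an oriented basis $e_1,\dots,e_4$ of $H^1$. This
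identifies its integral cohomology with $H=\bigwedge^*\BZ^4$. Let
$\Lambda=H^{\mathrm{even}}$, let $\Lambda_\alg \subset \Lambda$ be the algebraic
part, and let $\pt$ be the point class. The Mukai pairing is normalized, also in
families, by
\[ \langle\ch F,\ch G\rangle=-\ch R\Hom(F,G), \]
and we write $u^2=\langle u,u\rangle$.

The lattice $V=H^1\oplus(H^1)^\vee$ acts on $H$ by wedge product and contraction.
The integral group $\Spin(V)$ acts on $H$ and preserves the pairing. It contains
$\mathrm{SL}_4(\BZ)$ and the maps induced by derived equivalences, and by triality
it is also the spin group of $\Lambda$; see \cite[Sec.~1.1]{Ma2}. An element $g$
of $\mathsf G=\BC^*\cdot\Spin(V_\BC) \subset \mathrm{GL}(H_\BC)$ scales the
pairing by a constant, its \emph{norm}. The elements of norm $1$ form
$\Spin(V_\BC)$. The group $\mathsf G$ contains $\mathrm{GL}(H^1_\BC)$, on which
the norm is the determinant.

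\subsection{Moduli spaces}
Let $\sigma$ be a Bridgeland stability condition on $A$ with central charge $Z$.
We consider moduli spaces $M=M_\sigma(u)$ where $u$ is primitive, $u^2=2N>0$, and
all semistable objects are stable. They are smooth, projective and holomorphic
symplectic of dimension $2N+2$ \cite{MYY,Y2}. The basic example is
$A^{[N]}\times\widehat A$, with $u=(1,0,-N)$.

There is a universal object $\CF$, possibly twisted. Its Chern character is
defined up to a factor $e^\ell$ with $\ell\in H^2(M)$. We let
\[ \kappa\in H^*(M)\otimes H \]
be the representative whose component $\theta\in H^2(M)\otimes\Lambda$ satisfies
$\langle\theta,u\rangle=0$. Markman's formula for the diagonal \cite{Ma1} gives:
\begin{enumerate}
\item[(M1)] The K\"unneth components of $\kappa$ generate the ring $H^*(M)$.
\item[(M2)] For $S\in M$, the class $-R\Hom(S,\CF)$ and its dual have rank $2N$
and satisfy $c_{2N+1}=0$ and $c_{2N+2}=[S]$.
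\end{enumerate}

\begin{thm}[\cite{Y1,MYY,Ma2}]\label{thm:transport}
Let $M$ and $\widetilde M$ be two such spaces of dimension $2N+2$, with Mukai
vectors $u$ and $\tilde u$, on possibly different abelian surfaces. There exist
$g\in\Spin(V)$ with $gu=\tilde u$ and a parallel transport operator
$P:H^*(M)\to H^*(\widetilde M)$ with $(P\otimes g)\kappa=\tilde\kappa$. If
$N\geq3$, such a $P$ exists for every $g\in\Spin(V)$ with $gu=\tilde u$.
\end{thm}

\begin{proof}
We explain how this follows from the references. First we identify $M$ with a
moduli space of sheaves, by the method of \cite{MYY}. The hyperplane
$Z^{-1}(\BR Z(u))\subset\Lambda_\alg\otimes\BR$ is indefinite, so it contains an
isotropic line. The orbit of $\pt$ under the arithmetic group
$\mathrm O(\Lambda_\alg)$ is dense in the space of isotropic lines. After a small
change of $\sigma$, which does not affect $M$, we may thus assume that $Z$ is
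rational and that $Z(x)\in\BR_{>0}Z(u)$ for some $x$ in this orbit. The stable
sheaves of class $\pm x$ have a fine moduli space, so there is an equivalence
sending $x$ to a point class. The objects of $M$ then have the phase of a point.
Hence they are shifts of slope stable bundles \cite[Lemma 10.1]{Br}.

Any two smooth proper moduli spaces of stable sheaves of dimension $2N+2$ are
connected by deformations of the surface and by isomorphisms induced by derived
equivalences \cite{Y1,PR}. These operations carry universal objects to universal
objects, which gives the first claim. For $N\geq3$, every element of the stabilizer
of $(1,0,-N)$ in $\Spin(V)$ is realized by a monodromy operator preserving $\kappa$
\cite[Thm.~1.2]{Ma2}. This gives the second claim.
\end{proof}

\subsection{Local systems}
The determinants of a complex and of its Fourier--Mukai transform define a
homomorphism
\[ \alb:K_0(A)\to J=\widehat A\times A , \]
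once we split the maps from the Picard groups to the N\'eron--Severi groups. It
induces the Albanese map of each $M$. We have $H_1(J,\BZ)=H^{\mathrm{odd}}$, and
the map $H_1(M)\to H^{\mathrm{odd}}$ is a K\"unneth component of $\kappa$.

A character $\chi$ of $H^{\mathrm{odd}}$ of finite order therefore defines a local
system $L_\chi$ on $J$ and on every $M$. The operator $P$ of
Theorem~\ref{thm:transport} is induced by a diffeomorphism which takes $L_\chi$ to
$L_{\chi\circ g^{-1}}$. We call $u\in\Lambda$ \emph{admissible} if
$\chi(V\cdot u)=1$. The admissible vectors form a subgroup. The vector $(1,0,-N)$
is admissible exactly when $\chi$ is trivial on $H^1$ and $\chi^N=1$. For such
$\chi$, admissibility of $(0,\beta,m)$ is the condition of the introduction.

\begin{lemma}\label{lemma:vanishing}
If $u$ is not admissible, then $H^*(M_\sigma(u),L_\chi)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:transport} we may take $M=A^{[N]}\times\widehat A$. If $\chi$
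is non-trivial on $H^1$, the factor $\widehat A$ has no twisted cohomology.
Otherwise we use that $\bigoplus_NH^*(A^{[N]},L_\chi)$ is the Fock space of
operators $\Fq_k(\alpha)$ with $\alpha\in H^*(A,L_\chi^k)$ \cite[Thm.~1.1]{NW}. The
latter group vanishes unless $\chi^k=1$. Since $\chi^N\neq1$, there are no vectors
of weight $N$.
\end{proof}

Let $X$ be a proper scheme with a virtual class and a map to $\prod_iM_i$, such
that $\sum_i\epsilon_i\alb_i=0$ on $X$ for some signs $\epsilon_i$. Rigidify
$L_\chi$ at $0 \in J$. Then $\boxtimes_iL_\chi^{\epsilon_i}$ is canonically trivial
on $X$, so the virtual class pushes forward to a class
\[ [X]_\chi\in\bigotimes_iH^*(M_i,L_\chi^{\epsilon_i}). \]
Suppose a factor $M_i$ occurs with opposite signs for $X$ and $X'$. Contracting
$[X]_\chi$ with $[X']_\chi$ by the Poincar\'e pairing of $M_i$ then gives the class
of $X\times_{M_i}X'$, whose virtual class is the Gysin pullback along the diagonal.

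\subsection{Transfers}
Let $M=M_\sigma(u)$ and $M'=M_{\sigma'}(u')$, and let $g\in\mathsf G$ satisfy
$gu'=u$. A \emph{transfer along $g$} is an isomorphism
$\Phi:H^*(M,L_\chi)\to H^*(M')$ which preserves the degree, measured from the
middle degree, and satisfies
\[ \Phi(\kappa\cdot a)=g(\kappa')\cdot\Phi(a) \quad\text{in } H^*(M')\otimes H . \]
By (M1), a transfer along $g$ is unique up to a scalar. Its inverse transpose is a
transfer for $\chi^{-1}$. We always use this choice for $\chi^{-1}$, so that
transfers commute with contractions.

\begin{lemma}\label{lemma:Fock}
Let $\chi$ be a character of $H^3$ of order $d\,|\,n$, and let $\pi:A\to A'$ be any
isogeny of degree $d$. The map \eqref{Phi}, tensored with
$\widehat\pi^*:H^*(\widehat A)\to H^*(\widehat{A'})$, is a transfer along $\pi^*$.
\end{lemma}

\begin{proof}
Our convention is $[\Fq_k(\alpha),\Fq_l(\alpha')]=k\delta_{k+l,0}\int\alpha\alpha'$.
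Let $\CZ$ be the universal subscheme, let $j \geq 2$, and let $\iota:A\to A^j$ be the
small diagonal. By \cite[Thm.~4.6]{LQW}, multiplication by
$\int_A\ch_j(\CO_\CZ)\alpha$ on untwisted cohomology is the operator
\begin{equation}\label{LQW}
-\frac1{j!}\sum_{k_1+\dots+k_j=0}:\!\Fq_{k_1}\cdots\Fq_{k_j}\!:(\iota_*\alpha).
\end{equation}

We check that the same formula holds with coefficients in $L_\chi$. By
\cite[Thm.~1.3]{NW}, the twisted product is given by the Lehn--Sorger rule: one
multiplies permutations, and restricts and pushes forward along the diagonals which
they fix. Applying \eqref{LQW} to the unit writes our class as a combination of
permutations of subsets $I\subset\{1,\dots,n\}$, weighted by $\alpha$ on the small
diagonal of $I$. Multiplying by such a term either gives zero, or restricts the
cycles meeting $I$ to a single copy of $A$, multiplies by $\alpha$, and pushes
forward to the new cycles. So the operator is a combination of the normally ordered
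monomials $\Fq_{k_1}\cdots\Fq_{k_l}(\iota_*\alpha)$, with coefficients independent
of $\chi$ and $\alpha$. For $\chi=1$ these monomials are linearly independent. Hence
the coefficients are those of \eqref{LQW}.

In the twisted case only indices divisible by $d$ contribute. Since
$\int\pi_*\alpha\cdot\pi_*\alpha'=d\int\alpha\alpha'$, the map $\Phi$ intertwines
$\Fq_{dk}(\alpha)$ with $\Fq_k(\pi_*\alpha)$ also for $k<0$. Pushforward by $\pi$
commutes with $\iota_*$. By \eqref{LQW}, $\Phi$ therefore intertwines
$\ch(\CO_\CZ)$ with $\pi^*\ch(\CO_{\CZ'})$. Finally, the Poincar\'e bundles satisfy
$(1\times\widehat\pi)^*\mathcal P=(\pi\times1)^*\mathcal P'$, and $\pi^*$ respects
the normalization $\langle\theta,u\rangle=0$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\chi$ have order $d$, let $u$ be admissible, and let $g\in\mathsf G$ have norm
$d$ and satisfy $gu'=u$. Then a transfer along $g$ exists. If $d=1$, it can be chosen
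to be a ring isomorphism preserving integrals.
\end{prop}

\begin{proof}
Suppose first that $d=1$ and $M=M'=A^{[N]}\times\widehat A$. We must show that the
stabilizer $\Spin(V_\BC)_u\cong\Spin_7(\BC)$ preserves the ideal of relations among
the components of $\kappa$. For $N\geq3$, the Zariski dense subgroup $\Spin(V)_u$
preserves it by Theorem~\ref{thm:transport}. For $N\leq2$, Lemma~\ref{lemma:Fock}
identifies the ideal with the annihilator of $H^*(A^{[3N]}\times\widehat A,L_\psi)$,
where $\psi$ has order $3$. This annihilator is preserved by the stabilizer of $\psi$
in $\Spin(V)_{(1,0,-3N)}$, which has finite index and so is again Zariski dense. The
resulting ring automorphisms fix the point class by (M2).

In general, Theorem~\ref{thm:transport} and Lemma~\ref{lemma:Fock} give a transfer
along some $g_1$ of norm $d$ with $g_1u'=u$. Compose it with a transfer along
$g_1^{-1}g$.
\end{proof}

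\section{Exact triangles and rational curves}\label{sec:triangles}

\subsection{Projectivizations}
For a $K$-theory class $N$ let
\[ W(N;t)=\sum_kc_k(N)\,t^{\operatorname{rk}N-k}. \]
This is multiplicative in $N$, and multiplying $\ch N$ by $e^\ell$ replaces $t$ by
$t+\ell$.

Let $N=[N_0\to N_1]$ be a complex of possibly twisted vector bundles on a smooth
projective variety $B$. The scheme $\rho:\p(N)\to B$ of lines in the kernel is the
zero locus of a section of $N_1(1)$ on $\p(N_0)$. It has virtual tangent bundle
$T_B+N(1)-\CO$. For a polynomial $f$ and $\xi=c_1(\CO(1))$ we have
\begin{equation}\label{push}
\rho_*\big(f(\xi)\cap[\p(N)]^\vir\big)=\Res_t f(t)\,W(-N;t),
\end{equation}
where $\Res_t$ is the coefficient of $t^{-1}$.

We will often use Siebert's theorem \cite{Si}: on a quasi-projective scheme, the
virtual class depends only on the scheme and on the $K$-theory class of the virtual
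tangent bundle. We abbreviate the class of $R\Hom(F,G)$ by $(F,G)$. Thus
$T_M=2-(F,F)$.

\subsection{Triangles}
Assume that $Z(\Lambda_\alg)$ is a discrete lattice in $\BC$. Then a semistable
object is stable if its central charge is primitive in this lattice. The following
argument is standard \cite{BM2,LLPZ}.

\begin{lemma}\label{lemma:stable}
Let $F_1,F_2$ be stable objects with phases $\phi_1<\phi_2<\phi_1+1$ whose central
charges form a basis of the lattice. Then every non-split extension
$F_1\to F_3\to F_2$ is stable, and so is the cone of every non-zero map $F_1\to F_2$.
\end{lemma}

\begin{proof}
The Harder--Narasimhan factors of $F_3$ have phases in $[\phi_1,\phi_2]$. Their
charges are therefore non-negative integral combinations of $Z(F_1)$ and $Z(F_2)$.
If $F_3$ is unstable, its first factor has charge $Z(F_2)$. This factor is stable and
has no non-zero map to $F_1$. So it maps isomorphically to $F_2$ and splits the
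extension. For the second claim, apply the first one to $F_2$ and $F_1[1]$.
\end{proof}

We call $(u_1,u_2)$ a \emph{basic pair} if $Z(u_1),Z(u_2)$ is a positively oriented
basis of the lattice and if $u_1$, $u_2$ and $u_3=u_1+u_2$ have positive square. Put
$M_i=M_\sigma(u_i)$, and let $T(u_1,u_2)$ be the moduli space of non-split triangles
\[ F_1\to F_3\to F_2\to F_1[1],\qquad F_i\in M_i . \]
On it we have $\alb_3=\alb_1+\alb_2$. Rotating triangles identifies $T(u_1,u_2)$
with $T(-u_2,u_3)$.

By Lemma~\ref{lemma:stable}, we have $T(u_1,u_2)=\p(N)$ for each of the complexes
\[ N=R\Hom(F_1,F_3),\quad R\Hom(F_3,F_2),\quad R\Hom(F_2,F_1[1]), \]
over the respective product of two moduli spaces. By stability and Serre duality
these complexes have amplitude $[0,1]$. All three descriptions give the virtual
tangent bundle
\begin{equation}\label{Tvir}
T^\vir=3-(F_1,F_1)-(F_2,F_2)-(F_2,F_1),
\end{equation}
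and hence the same virtual class. Its dimension is half that of
$M_1\times M_2\times M_3$.

\subsection{The model}\label{subsec:model}
We construct a basic pair with given Gram matrix, together with an auxiliary class
$y$ needed in Section~\ref{sec:comparison}. With $e_{ij}=e_i \wedge e_j$, consider the
three orthogonal hyperbolic bases
\[ (a_0,b_0)=(1,-\pt),\qquad(a_1,b_1)=(e_{34},e_{12}),\qquad(a_2,b_2)=(e_{14},e_{23}). \]
Let $n,h,m>0$ be divisible by $d$. Let $r\gg0$ be a multiple of $d$ and let $j\gg r$.
Set
\begin{align*}
v&=a_0+nb_0,\\
w&=jv+(m-2jn)b_0+a_1+(h-jm+j^2n)b_1,\\
y&=2rb_0-(3+2j)rb_1+a_2+db_2 .
\end{align*}
Then
\[
v^2=2n,\quad w^2=2h,\quad y^2=2d,\quad\langle v,w\rangle=m,\quad
\langle v,y\rangle=2r,\quad\langle w,y\rangle=-3r .
\]
Since $r$ is large,
\begin{equation}\label{inequalities}
\begin{gathered}
(w-y)^2>0,\qquad(v+w-y)^2>0,\\
(v+w+y)^2<0,\qquad(w+y)^2<0,\qquad(2v+w-y)^2<0 .
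\end{gathered}
\end{equation}
The vectors $\eta_1=v-y$ and $\eta_2=b_0-w$ satisfy
\[ \eta_1^2=2n+2d-4r,\qquad\eta_2^2=2h-2j,\qquad\langle\eta_1,\eta_2\rangle=1-m-3r, \]
so they span a negative definite plane.

The vectors $v,w,\eta_1,\eta_2$ are a basis of a primitive sublattice
$\BZ a_0\oplus\BZ b_0\oplus\mathrm{NS}$ of $\Lambda$, where $\mathrm{NS}\subset H^2$
has rank $2$. The lattice $\mathrm{NS}$ contains the positive vector
$a_1+(h-jm+j^2n)b_1$. Because of the negative plane, its signature is $(1,1)$. By
surjectivity of the period map it is the N\'eron--Severi lattice of a marked abelian
surface.

By \cite[Sec.~15]{Br} this surface has a stability condition $\sigma$ whose central
charge has kernel spanned by $\eta_1,\eta_2$. Then $Z(v),Z(w)$ is a basis of
$Z(\Lambda_\alg)$, and $Z(y)=Z(v)$. Passing to the conjugate complex structure
negates the ample cone, and so reverses the orientation of this basis. Hence we may
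assume that $(w,v)$ is a basic pair. We call these data \emph{the model} for
$(n,h,m,d)$.

\subsection{The two-point cycle}
Let $(w,v)$ be a basic pair with $v^2=2n$, $w^2=2h$ and $\langle v,w\rangle=m$. Set
\[ M=M_\sigma(v),\qquad Y=M_\sigma(w)\times M_\sigma(v+w),\qquad T=T(w,v). \]
We write the triangles in $T$ as $G\to E\to F$. The fiber $T_F$ of $T \to M$ is a
Quot scheme of the object $F$, with quotients $G[1]$. Let $e^\vir(T_F)$ be its
virtual Euler number \cite{FG}, the integral of the total Chern class of its virtual
tangent bundle.

A map $f:\p^1\to M$ is given by a family $\CF$ on $A\times\p^1$. Let $G_i$ be the
derived pushforward of $\CF(i)$ to $A$. There are triangles
$G_{i-1}\to G_i\to\CF_x$ for $x\in\p^1$. The \emph{degree} of $f$ is the class of
$G_i$ in $\Lambda/\BZ v$. For $n\geq3$ this group is the second homology of the
Albanese fiber \cite{Y1,Y2}. On the Hilbert scheme the class $(\beta,m)$ has degree
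$-(0,\beta,m)$.

\begin{lemma}\label{lemma:curves}
Let $f$ be non-constant and write $Z(G_i)=aZ(v)+bZ(w)$. Then $b\geq1$. If $b=1$,
all $G_i$ are stable.
\end{lemma}

\begin{proof}
Let $\phi$ be the phase of the objects of $M$, and let $S$ be stable of phase
$\geq\phi$. The complex $R\Hom_A(S,\CF)$ on $\p^1$ is represented by vector bundles
in degrees $\geq0$, so its zeroth cohomology sheaf is torsion free. This sheaf
vanishes generically, because $f$ is not constant. Hence $\Hom(S,G_i)=0$.

If $S$ is stable of phase $\leq\phi-1$, Serre duality on $\p^1$ gives
\[ \Hom(G_i,S)=\Hom\big(\CF(i+2),\,S[1]\boxtimes\CO\big), \]
which vanishes for the same reason. So every stable factor of $G_i$ has phase in
$(\phi-1,\phi)$, and contributes at least $1$ to $b$. Since $b$ is independent of $i$
and some $G_i$ is non-zero, both claims follow.
\end{proof}

Rational curves lie in the fibers of the isotrivial Albanese fibration. We give
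$\Mbar_{0,2}(M,w)$ the fiberwise reduced obstruction theory.

\begin{prop}\label{prop:GW}
In the rational Chow group $A_{2n+2}(M\times_JM)$ we have
\[
\ev_*[\Mbar_{0,2}(M,w)]^\red=[T\times_YT]^\vir+(-1)^m e^\vir(T_F)\,[\Delta_M].
\]
\end{prop}

\begin{proof}
We first work over the complement of the diagonal. By Lemma~\ref{lemma:curves}, a
stable map of degree $w$ has exactly one non-contracted component. If the markings
have distinct images, its domain is therefore $\p^1$. Twist $\CF$ so that $G=G_{-1}$
has class $w$, and let $E=G_0$. Both objects are stable. Beilinson's resolution of the
diagonal of $\p^1$ gives a triangle
\[ G\boxtimes\CO(-1)\to E\boxtimes\CO\to\CF . \]
Restricting it to the two markings gives a point of $T\times_YT$.

Conversely, two maps $G\to E$ with non-isomorphic cones span a pencil of non-zero
maps. By Lemma~\ref{lemma:stable} the cones form a family of stable objects over
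$\p^1$. The two constructions work over any base and are mutually inverse. So the two
moduli spaces are isomorphic away from the diagonal.

Let $G^{(1)},G^{(2)}$ be the restrictions of $G\boxtimes\CO(-1)$ to the markings. The
trivial line gained by the reduction cancels the infinitesimal automorphism of the
two-pointed domain. Hence the reduced virtual tangent bundle is
\[ R\Gamma(f^*T_M)=2-(E,E)-(G,G)+(G^{(1)},E)+(G^{(2)},E). \]
This equals $T_Y+\sum_{i=1}^2\big((G^{(i)},E)-1\big)$, the virtual tangent bundle of
$T\times_YT$. The two cycles thus agree away from the diagonal, and so differ by a
multiple of $[\Delta_M]$.

To find the multiple, restrict to a general point $F$ of the first factor. Since $M$
is not uniruled, no curve of degree $w$ passes through $F$. For every triangle in
$T_F$ the space $\Hom(G,E)$ is then one-dimensional. So $T\to Y$ is a closed immersion
over a neighborhood of the image of $T_F$, and the fiber of $T\times_YT$ over $F$ is
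$T_F$. It carries the additional obstruction bundle $\Ext^1(G,E)=1-(G,E)$, of rank
$2h+m+1$. By \eqref{Tvir}, the virtual tangent bundle of $T_F$ is $1-(E,G)$, which is
the dual class. The fiber therefore has degree $(-1)^{m+1}e^\vir(T_F)$.
\end{proof}

\subsection{The tautological operator}\label{subsec:U}
Let $v=(1,0,-k)$ and let $\gamma \in \Lambda/\BZ v$ be primitive. Choose a lift $w$ of
$\gamma$ with $w^2=2h>0$ and $\langle v,w\rangle=m>0$. Let
$M_1=A^{[h]}\times\widehat A$ and $M_3=A^{[h+m+k]}\times\widehat A$. Let
$\kappa_1,\kappa_3$ be their universal classes, transformed by elements of
$\Spin(V_\BC)$ which send the Mukai vectors to $w$ and $v+w$ respectively.

For a polynomial $\tau$ in the components of the universal class of
$A^{[k]}\times\widehat A$, put
\[
\rho(\tau)=\Res_t\ \tau(\kappa_3-e^{-t}\kappa_1)\,W(\langle\kappa_1,\kappa_3\rangle;t)
\ \in H^*(M_1\times M_3).
\]
Here the argument of $\tau$ is normalized in the same way as $\kappa$ before it is
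substituted. Define $\sU=\sU_{k,\gamma}$ by
\begin{equation}\label{U}
\int_{A^{[k]}\times\widehat A}\sU(\tau_1)\,\tau_2
=(-1)^{m+1}\int_{M_1\times M_3}\rho(\tau_1)\,\rho(\tau_2).
\end{equation}

To see that this is well defined, take any basic pair with the Gram matrix of $(w,v)$,
for example the model for $(k,h,m,1)$. By Witt's theorem some element of
$\Spin(V_\BC)$ matches the two pairs. By Proposition~\ref{prop:transfer} and
\eqref{push}, the transfer along any such element turns \eqref{U} into
\begin{equation}\label{U=TT}
\sU=(-1)^{m+1}\,[T\times_YT]_{\chi=1}.
\end{equation}
So $\sU$ is an operator on cohomology. It is linear over $H^*(J)$, and hence induces
an operator on $H^*(K_{k-1}(A))_1$. Propositions~\ref{prop:GW} and \ref{prop:Euler},
together with \eqref{elliptic}, show that it does not depend on the lift $w$. They also
show that $\sU_{1,\gamma}=\se(1,h,m)$, since for $k=1$ the moduli space is an abelian
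variety and has no rational curves.

\section{Transfer of triangles}\label{sec:comparison}

\subsection{Projective bundles}
Let $(u_1,u_2)$ be a basic pair with
\begin{equation}\label{bundle}
(u_1-u_2)^2<0,
\end{equation}
and put $\mu=\langle u_1,u_2\rangle>0$. Stable objects on an abelian surface have
non-negative square. By Lemma~\ref{lemma:stable} we get $\Hom(F_1,F_2)=0$ for all
$F_i\in M_i$. So $T=T(u_1,u_2)$ is a $\p^{\mu-1}$-bundle over $M_1\times M_2$.

The same vanishing shows, also in families, that $F_3$ determines the triangle. Hence
$T\to M_3$ is a closed immersion. By \eqref{Tvir} its normal bundle has class
$-(F_1,F_2)-1$, which is dual to the relative tangent bundle of $T$. The
self-intersection formula gives, for every $\chi$,
\begin{equation}\label{self}
[T]_{\chi^{-1}}\circ[T]_\chi=(-1)^{\mu-1}\mu\cdot\id
\quad\text{on } H^*(M_1,L_\chi)\otimes H^*(M_2,L_\chi),
\end{equation}
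where the contraction is over $M_3$.

Define divisor classes $\ell_1,\ell_2$ on $M_1\times M_2\times M_3$ by requiring that
$\ell_1u_1+\ell_2u_2$ be the orthogonal projection of $\theta_3-\theta_1-\theta_2$ to the
non-degenerate plane spanned by $u_1,u_2$. Let $\mathcal I$ be the ideal generated by the
K\"unneth components of
\[ \kappa_3-e^{\ell_1}\kappa_1-e^{\ell_2}\kappa_2 . \]
By additivity of the Chern character, $\mathcal I$ restricts to zero on $T$.

\begin{prop}\label{prop:relations}
The restriction map $H^*(M_1\times M_2\times M_3)/\mathcal I\to H^*(T)$ is an
isomorphism. In particular, every class of middle degree annihilated by $\mathcal I$ is a
multiple of $[T]$.
\end{prop}

\begin{proof}
Let $R$ be the quotient ring and let $z=\ell_1-\ell_2$. By (M1), $R$ is generated over
$H^*(M_1\times M_2)$ by $\ell_1$ and $\ell_2$. The normalization of $\kappa_3$ shows that
$\sum_i\langle u_i,u_3\rangle\ell_i$ comes from $M_1\times M_2$, so $z$ alone generates
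$R$. On $T$ the class $z$ is a relative hyperplane class. Let $\overline R$ be the quotient
of $R$ by the classes of positive degree on $M_1\times M_2$. By Nakayama's lemma it suffices
to show that $z^\mu=0$ in $\overline R$.

The natural homomorphism $\epsilon:H^*(M_3)\to\overline R$ satisfies
$\epsilon(\kappa_3)=e^{\ell_1}u_1+e^{\ell_2}u_2$. Choose $x\in\Lambda_\BQ$ with
$\langle x,u_1\rangle=1$ and $\langle x,u_2\rangle=0$, and let
$\delta=\langle\theta_2,x\rangle\in H^2(M_2)$. Let $c\in H^*(M_3)$ be the pushforward of
$\delta|_T$. We compute $\epsilon(c)$ in two ways. Fix points $S_i\in M_i$.

First view $T$ as $\p(R\Hom(F_3,F_2))$. Consider the classes $V_i=-R\Hom(S_i,F_2)$ on $M_2$.
By \eqref{push},
\[ \epsilon(c)=\int_{M_2}\delta\cdot\Res_tW(V_1;t-\ell_1)\,W(V_2;t-\ell_2). \]
The class $V_1$ is a vector bundle, so $W(V_1;t)$ is a polynomial. By (M2) the polar part of
$W(V_2;t)$ is $[S_2]t^{-2}$, which is killed by $\delta$. Hence $\epsilon(c)=0$.

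Now view $T$ as $\p(R\Hom(F_1,F_3))$. Here $\xi=-\ell_1$, so
$\delta|_T=\xi+\langle\theta_3-\theta_1,x\rangle$. Moreover
$\epsilon\langle\theta_3,x\rangle=\ell_1$. Consider the classes $V_i'=-R\Hom(F_1,S_i)$ on
$M_1$. Using \eqref{push} and substituting $s=t+\ell_1$ gives
\[
\epsilon(c)=\int_{M_1}\Res_s\big(s-\langle\theta_1,x\rangle\big)\,W(V_1';s)\,W(V_2';s-z).
\]
The class $V_2'$ is a vector bundle of rank $\mu$, and the polar part of $W(V_1';s)$ is
$[S_1]s^{-2}$. So $\epsilon(c)=(-z)^\mu$, which proves the first claim.

By Poincar\'e duality, the annihilator of $\mathcal I$ in the middle degree is dual to the top
cohomology of $T$. It is therefore one-dimensional.
\end{proof}

\subsection{The general case}
Take the model for $(n,h,m,d)$. Let $\chi$ be a character of order $d$ for which $v,w,y$ are
admissible. We also take the model for $(n/d,h/d,m/d,1)$, with parameters $r/d$ and $j$, and
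mark its data with primes. The element $g\in\mathrm{GL}(H^1_\BC)$ which multiplies $e_2$ by
$d$ has norm $d$. It fixes the $a_i$ and multiplies the $b_i$ by $d$. Hence
\[ g(v')=v,\qquad g(w')=w,\qquad g(y')=y . \]
For every moduli space occurring below, fix a transfer along $g$. We denote all tensor
products of these transfers by $\Phi$.

\begin{prop}\label{prop:comparison}
Let $T=T(w,v)$ and $T'=T(w',v')$. Then
\[
\Phi[T]_\chi=\lambda[T'],\qquad\Phi[T]_{\chi^{-1}}=\bar\lambda[T']
\]
for scalars $\lambda,\bar\lambda$ with $\lambda\bar\lambda=(-1)^{m-m/d}\,d$.
\end{prop}

\begin{proof}
Consider the following four spaces of triangles:
\begin{align*}
T&=T(w,v): & G&\to E\to F, \\
T_1&=T(v+w-y,\,y): & \widetilde G&\to E\to\widetilde F,\\
T_2&=T(w-y,\,y): & D&\to G\to\widetilde F, \\
T_3&=T(w-y,\,v): & D&\to\widetilde G\to F .
\end{align*}
All four pairs are basic, by \eqref{inequalities} and since $Z(y)=Z(v)$.

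\smallskip\noindent\textbf{Step 1: the spaces $T_1,T_2,T_3$.}
After rotation they are
\[ T(-y,\,v+w),\qquad T(-y,\,w),\qquad T(-v,\,v+w-y). \]
By \eqref{inequalities} these three pairs satisfy \eqref{bundle}, and so do their primed
versions. The class $[T_i]_{\chi^{\pm1}}$ has middle degree and is annihilated by
$\mathcal I$. Since $g$ only rescales the pairing, its transfer is annihilated by the primed
ideal. By Proposition~\ref{prop:relations},
\[ \Phi[T_i]_\chi=\lambda_i[T_i'],\qquad\Phi[T_i]_{\chi^{-1}}=\bar\lambda_i[T_i'] . \]
Let $\mu_i$ be the pairing of the two classes in the rotated pair. The primed pairing is
$\mu_i/d$. Comparing \eqref{self} on both sides gives
\begin{equation}\label{lambda}
\lambda_i\bar\lambda_i=(-1)^{\mu_i-\mu_i/d}\,d .
\end{equation}

\smallskip\noindent\textbf{Step 2: the octahedral identity.}
We claim that
\begin{equation}\label{octahedron}
T\times_{M_\sigma(v+w)}T_1\ \cong\ T_2\times_{M_\sigma(w-y)}T_3 ,
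\end{equation}
compatibly with the maps to $(G,F,\widetilde G,\widetilde F)$ and with virtual classes. The
objects $G$ and $\widetilde G$ are stable of the same phase and have different classes. So
there are no non-zero maps between them.

Given a point of the left side, define $D$ by the triangle
\begin{equation}\label{square}
D\to G\oplus\widetilde G\to E .
\end{equation}
By the octahedral axiom, the cones of $D\to G$ and $D\to\widetilde G$ are $\widetilde F$ and
$F$. The composition $G\to E\to\widetilde F$ is non-zero, since otherwise $G\to E$ would
factor through $\widetilde G$. By Lemma~\ref{lemma:stable}, $D$ is stable. We obtain a point
of the right side.

Conversely, given a point of the right side, define $E$ by \eqref{square}. It is an extension
of $F$ by $G$. If this extension were split, then $D\to G$ would factor through
$\widetilde G$. So $E$ is stable, and the cone of $\widetilde G \to E$ is $\widetilde F$. The
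two constructions work in families and are mutually inverse.

The virtual tangent bundles of the two sides are
\begin{gather*}
4-(G,G)-(\widetilde G,\widetilde G)-(E,E)+(G\oplus\widetilde G,E),\\
4-(G,G)-(\widetilde G,\widetilde G)-(D,D)+(D,G\oplus\widetilde G).
\end{gather*}
Both equal $4-(G,G)-(\widetilde G,\widetilde G)+(D,E)$. This proves the claim.

\smallskip\noindent\textbf{Step 3: conclusion.}
Write $\circ$ for contraction over the common factor. By \eqref{octahedron},
\[ [T]_\chi\circ[T_1]_{\chi^{-1}}=[T_2]_{\chi^{-1}}\circ[T_3]_\chi . \]
Apply $\Phi$ and use \eqref{octahedron} in the primed model. This gives
\[ \bar\lambda_1\,\Phi[T]_\chi\circ[T_1']=\bar\lambda_2\lambda_3\,[T']\circ[T_1'] . \]
By \eqref{self}, contraction with $[T_1']$ is injective on $H^*(M_{\sigma'}(v'+w'))$. Hence
$\Phi[T]_\chi=\lambda[T']$ with $\lambda=\bar\lambda_2\lambda_3/\bar\lambda_1$. In the same
way $\bar\lambda=\lambda_2\bar\lambda_3/\lambda_1$. Finally,
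\[ \mu_2+\mu_3-\mu_1=-m-2n+2\langle v,y\rangle\equiv m\pmod{2d}, \]
so \eqref{lambda} gives the stated value of $\lambda\bar\lambda$.
\end{proof}

\section{Virtual Euler numbers}\label{sec:Euler}

\begin{prop}\label{prop:Euler}
In Proposition~\ref{prop:GW} we have $e^\vir(T_F)=\se(n,h,m)$.
\end{prop}

The proof takes up this section. Let $\Psi(N)=W(N;1+t)/W(N;t)$, expanded as a Laurent series
in $t$. By \eqref{push},
\begin{equation}\label{evir}
e^\vir(\p(N))=\int_Bc(T_B)\Res_t\Psi(N).
\end{equation}
The right side does not change if $N$ is twisted by a line bundle.

\subsection{Universal series}
Let $S$ be a K3 or abelian surface and let $X$ be a smooth projective variety. Take
$\zeta=\sum_{i\geq1}\zeta_i$ with $\zeta_i\in H^{2i}(S\times X)$ and
$\int_S\zeta_2\in\BZ$. Let $N_\zeta$ be the class on $S^{[k]}\times X$ with Chern character
$\int_S\zeta\ch(I_\CZ)$, and set
\[ I(\zeta)=\sum_{k\geq0}q^k\int_{S^{[k]}}c(T_{S^{[k]}})\,\Psi(N_\zeta). \]

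The recursion of \cite{EGL} is linear over $H^*(X)$. It expresses the coefficients of
$I(\zeta)/I(\zeta)|_{q=0}$ as universal polynomials in the integrals over $S$ of monomials in
the $\zeta_i$ and $c_2(S)$. Replacing $S$ by $l$ disjoint copies multiplies these integrals by
$l$ and raises $I(\zeta)$ to the $l$-th power. So $\log I(\zeta)$ is a universal linear
combination of the integrals. With $\Delta=q\prod_k(1-q^k)^{24}$ we obtain
\begin{equation}\label{universal}
I(\zeta)=(q/\Delta)^{\int_Sc_2(S)/24}\ \mathsf P^{\int_S\zeta_2}\
\mathsf Q^{\int_S\zeta_1^2/2}\ \exp\Big(\mathsf f\int_S\zeta_3+\cdots\Big),
\end{equation}
where the dots involve the other monomials of degree $\geq3$. The first factor is G\"ottsche's
formula for the Euler numbers of $S^{[k]}$. The universal series lie in $\BQ((t))[[q]]$, with
$\mathsf P=(1+t)/t+O(q)$ and $\mathsf Q=1+O(q)$.

Take $\zeta=\pt\cdot e^\ell$ with $\ell\in H^2(\p^1)$. The factor $e^\ell$ replaces $t$ by
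$t+\ell$, which shows that
\[ \mathsf f=\partial_t\log\mathsf P . \]
The substitution $p=1/\mathsf P$ identifies $\BQ((t))[[q]]$ with $\BQ((p))[[q]]$ and preserves
residues of one-forms. Put $\mathsf R=p\,dt/dp=-1/\mathsf f$. For any series $\varphi$ we get
\begin{equation}\label{residue}
\Res_t(\mathsf P^m\varphi)=[p^m]\,(\varphi\,\mathsf R).
\end{equation}

\subsection{K3 surfaces}
We determine $\mathsf Q$ and $\mathsf R$ from the following evaluation.

\begin{thm}[{\cite[Thm.~1.2]{O3}}]\label{thm:K3}
Let $S$ be a K3 surface, let $\eta\in S^{[k]}$, and let $\beta$ be effective. The virtual Euler
number of $\Quot(I_\eta,(0,\beta,l))$, for the reduced obstruction theory, is the coefficient of
$p^lq^{\beta^2/2}$ in $\bG^k/(\Theta^2\Delta)$.
\end{thm}

Fix $h\geq-1$ and $m \in \BZ$. For $n\gg0$ take
\[ k=n+1,\qquad\beta^2=2(n+h+m),\qquad l=-2n-m . \]
The Quot scheme is $\p(N)$ for the rank $m$ complex $N=R\Hom(I_\CZ(-\beta),I_\eta)$ on
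$S^{[h+1]}$, and the virtual tangent bundles agree.

For $N=R\Hom(I_\CZ,x)$, the integral \eqref{evir} depends only on $h$, the rank of $N$, and the
Mukai square of $x$, which here is $2n$. This is the universality theorem of \cite{O4} if
$h\geq1$, and is a direct computation on $S^{[0]}$ and $S^{[1]}$. The integral is also unchanged
by dualizing $N$, since $S^{[h+1]}$ is holomorphic symplectic. We may therefore replace $N$ by
$N_\zeta$, where $\zeta=C+m\pt$ and $C^2=2n$. By \eqref{universal}, \eqref{residue} and
Theorem~\ref{thm:K3},
\[
[p^mq^h]\,\frac{\mathsf Q^n\mathsf R}{\Delta}
=[p^{-2n-m}q^{n+h+m}]\,\frac{\bG^{n+1}}{\Theta^2\Delta}
=[p^mq^h]\,\frac{\bG^{n+1}}{\Theta^2\Delta}.
\]
The last step uses the substitution $p\mapsto q/p$. It preserves the region of expansion
$|q|<|p|<1$ and multiplies the function by $p^{2n}q^{-n}$.

The outer terms are polynomials in $n$, because $\mathsf Q$ and $\bG$ are $1+O(q)$. So they agree
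for all $n$. The cases $n=0,1$ give
\[ \mathsf R=\bG/\Theta^2,\qquad\mathsf Q=\bG . \]

\subsection{Proof of Proposition~\ref{prop:Euler}}
We have $T_F=\p(N)$ over $M_\sigma(w)$, where $\ch N=\langle v,\kappa\rangle$. By Witt's theorem
and Proposition~\ref{prop:transfer}, we may evaluate \eqref{evir} with $w=(1,0,-h)$ and
$v=(0,C,-m)$, where $C^2=2n$. Then $N=N_\zeta$ on $A^{[h]}\times\widehat A$, up to a twist, with
\[ \zeta=(C+m\pt)\ch(\mathcal P). \]
The only non-zero monomial of degree $\geq3$ is $\zeta_3=C\,c_1(\mathcal P)^2/2$. Its integral
over $A$ is the Fourier--Mukai transform of $C$, which has square $2n$. Hence
\[ \int_{\widehat A}I(\zeta)=n\,\mathsf f^2\,\mathsf P^m\mathsf Q^n . \]
By \eqref{residue} we conclude that
\[
e^\vir(T_F)=[p^mq^h]\ n\,\mathsf Q^n/\mathsf R=[p^mq^h]\ n\,\Theta^2\bG^{n-1}.
\]
This completes the proof. \qed

\section{Proofs of the main results}\label{sec:proofs}

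\subsection{Deformation invariance}\label{subsec:deformation}
The following is a standard consequence of the global Torelli theorem; see \cite[Sec.~1]{O2} for
the case of $K3^{[n]}$-type.

\begin{lemma}\label{lemma:deformation}
Let $P:H^*(K)\to H^*(\widetilde K)$ be a parallel transport operator. Assume that $\gamma$ and
$P\gamma$ are Hodge classes, each positive on some K\"ahler class. Then
$P\circ\sE_\gamma=\sE_{P\gamma}\circ P$.
\end{lemma}

\begin{proof}
Reduced invariants are constant along deformations on which $\gamma$ stays of Hodge type. In a
component of Teichm\"uller space, consider the locus where $\gamma$ is of Hodge type and positive
on some K\"ahler class. It suffices to show that this locus is connected.

The period map restricts to a local isomorphism from it to the period domain of $\gamma^\perp$.
If $\gamma^2<0$ this domain is connected. If $\gamma^2\geq0$ it has two components, and positivity
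selects one. For a very general period the Picard group has rank one. By the Torelli theorem the
fiber over it is the set of K\"ahler-type chambers. There are at most two of them, separated by
$\gamma^\perp$, and exactly one contains a class positive on $\gamma$. So our locus maps
bijectively over the connected dense set of very general periods, and it is connected.
\end{proof}

Let $v=(1,0,-n)$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, the group generated by the
transvections of $v^\perp$ acts transitively on the primitive vectors of
$(v^\perp)^\vee=\Lambda/\BZ v$ with given square and given class in the discriminant group.
Transvections lift to the spin group. Hence:
\begin{enumerate}
\item[($*$)] The group $\Spin(V)_v$ acts transitively on the vectors $w\in\Lambda$ which are
primitive modulo $v$ and have given values of $w^2$ and $\langle v,w\rangle$.
\end{enumerate}
In particular, by Theorem~\ref{thm:transport}, any primitive effective class on a variety of Kummer
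type can be transported to a class $(\beta,m)$ on some $K_{n-1}(A)$ with $\beta$ ample.
Lemma~\ref{lemma:deformation} applies to this transport.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $w=-(0,\beta,m)+sv$ with $s\gg0$, and replace $(h,m)$ by $(w^2/2,\langle v,w\rangle)$. Both
numbers are now positive. By \eqref{elliptic} this does not change $\se(n,h,m)$. Nor does it change
the parity of $m$, or that of $m/d$ in case (ii). Extend $\chi$ trivially to $H^1$. Then $v$ is
admissible, and $w$ is admissible if and only if $\chi$ is admissible for $\gamma$.

Take the model for $(n,h,m,1)$ in case (i), and for $(n,h,m,d)$ in case (ii). By ($*$), some
$g_0\in\Spin(V)_v$ sends $w$ to the vector $w$ of the model. Theorem~\ref{thm:transport} gives a
parallel transport from $A^{[n]}\times\widehat A$ to $M=M_\sigma(v)$ along $g_0$. We keep the name
$\chi$ for the transported character.

This transport restricts to a parallel transport of the Albanese fibers, and it respects the
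decomposition of the twisted cohomology into $H^*(K)_\chi$ and the cohomology of a torus. The ample
class on $M$ associated to $\sigma$ \cite{MYY,BM1} has degree $\operatorname{Im}(-Z(w)/Z(v))>0$ on
$w$. By Lemma~\ref{lemma:deformation} we may compute $\sE_\gamma$ on $M$.
Propositions~\ref{prop:GW} and \ref{prop:Euler} then give
\begin{equation}\label{D=TT}
\sD_\gamma\otimes\id=(-1)^{m+1}\,[T\times_YT]_\chi\quad\text{on }H^*(M,L_\chi).
\end{equation}
Here $[T\times_YT]_\chi$ is the contraction of $[T]_\chi$ with $[T]_{\chi^{-1}}$ over
$Y=M_\sigma(w)\times M_\sigma(v+w)$.

In case (i), the twisted cohomology of $M_\sigma(w)$ vanishes by Lemma~\ref{lemma:vanishing}. So
\eqref{D=TT} is zero, which is the claim.

In case (ii), admissibility of $v$ and $w$ implies that $\chi$ is trivial on $H^1$, on $e_{134}$ and
on $e_{234}$. The group $\mathrm{SL}_2(\BZ)$ acting on $e_3,e_4$ fixes $v$ and $w$. After modifying
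$g_0$ by an element of this group, we also have $\chi(e_{124})=1$. Then $a_2=e_{14}$ is admissible.
Since $y\equiv a_2$ modulo $d$, so is $y$. Proposition~\ref{prop:comparison} and \eqref{D=TT} now show
that the transfer along $g$ takes $\sD_\gamma\otimes\id$ to
\[
(-1)^{m+1}\lambda\bar\lambda\,[T'\times_{Y'}T']
=d\cdot(-1)^{m/d+1}\,[T'\times_{Y'}T'] .
\]

It remains to compare this transfer with the map \eqref{Phi}. By Lemma~\ref{lemma:Fock} the latter is
a transfer along $\pi^*$. The element $(\pi^*)^{-1}g_0^{-1}g$ has norm $1$. It sends $v'$ to
$(1,0,-n/d)$, and $w'$ to a lift of the degree of $\gamma'$. By \eqref{U=TT}, the transfer along this
element identifies the operator above with $d\cdot\sU_{n/d,\gamma'}$. Transfers are unique up to a
scalar, so $\Phi\circ\sD_\gamma\circ\Phi^{-1}=d\cdot\sU_{n/d,\gamma'}$. \qed

\subsection{Proof of the corollaries}
The class $\gamma'$ is primitive because $\gamma$ is. If $n/d\geq3$, apply
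Theorem~\ref{thm:main}(ii) to $A'$, $\gamma'$ and the trivial character. It gives
$\sD_{\gamma'}=\sU_{n/d,\gamma'}$ on the invariant cohomology, and Corollary~\ref{cor:isogeny}
follows.

Now let $n$ be prime. A non-trivial admissible character can exist only if $n$ divides $h$ and $m$.
In that case $\beta$ is non-zero modulo $n$, by primitivity, and its Pfaffian $h$ vanishes modulo $n$.
So $\beta$ has rank $2$ modulo $n$, and there are exactly $n^2$ admissible characters. For the
non-trivial ones we have $d=n$ and $\sU_{1,\gamma'}=\se(1,h/n,m/n)$. Corollary~\ref{cor:prime}
follows. \qed

\end{document}
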